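\documentclass{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Coprime homology of free pro-$p$ groups]{Coprime homology of free pro-$p$ groups and Milnor's conjecture in infinite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p \neq \ell$ be primes and let $P$ be a non-abelian free pro-$p$ group, regarded as a discrete group. We prove that $H_2(P,\F_\ell)$ is uncountable, although every finite quotient of $P$ is $\F_\ell$-acyclic. It follows that the discrete and the continuous homology of a non-abelian free profinite group differ in every degree $n \geq 2$ and at every prime. The same classes are non-zero in free prounipotent groups. This gives a contractible Lie group, modelled on a separable Hilbert space, for which Milnor's isomorphism conjecture fails at every prime.
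\end{abstract}

\maketitle

\section{Introduction}

A profinite group $G$ has homology as a discrete group and also continuous homology. For each prime $\ell$ the two are related by the comparison map
$$H_n(G,\F_\ell) \to H_n^{cont}(G,\F_\ell).$$
The problem of deciding when this map is an isomorphism goes back to Bousfield \cite[Problem 4.11]{Bo77}, and was studied by Fern\'andez-Alcober, Kazachkov, Remeslennikov and Symonds \cite{FKRS}. For a non-abelian free pro-$p$ group $P$ of finite rank, Bousfield \cite{Bo92} showed that one of $H_2(P,\F_p)$, $H_3(P,\F_p)$ is uncountable. Ivanov and Mikhailov \cite{IM1} proved that $H_2(P,\F_p)$ is uncountable. In \cite{IM2} they obtained the analogous result, with rational coefficients, for free prounipotent groups over $\Q$.

In these results the coefficients have the characteristic of the group. In any other characteristic the continuous homology vanishes, and the comparison problem takes the following form.

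\medskip
{\bf The Coprime Comparison Problem} {\it Let $G$ be a pro-$p$ group with $p \neq \ell$, or a prounipotent group over a field of characteristic zero. Is $H_n(G,\F_\ell)=0$ for all $n \geq 1$?}

\medskip
Such a group is uniquely $\ell$-divisible and is an inverse limit of $\F_\ell$-acyclic nilpotent groups. The answer is positive for $n=1$. For $n=2$ and $G$ pro-$p$, the problem asks whether the Schur--Zassenhaus theorem for central extensions survives without a continuity assumption. To our knowledge no counterexample was known in any degree.

The problem is the general form of the local question behind the Friedlander--Milnor conjecture. Milnor \cite{Mi} conjectured that for a Lie group $G$ the map $BG^\delta \to BG$ is an isomorphism on homology with finite coefficients, where $G^\delta$ is $G$ made discrete. The known approach reduces this to the $\F_\ell$-acyclicity of congruence subgroups over henselian local rings, see \cite{Su}, \cite[Ch.~5]{Kn}. In this way Suslin \cite{Su} proved the conjecture for the stable general linear group, and Fischer and Prasolov extended his theorem to commutative $C^*$-algebras, see \cite{Ro}.

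We answer the Coprime Comparison Problem in the negative. In a uniquely $\ell$-divisible group, two elements $x,y$ and the $\ell$-th roots of $x$, $y$, $xy$ define an explicit class $c(x,y)$ in second homology with coefficients in $\F_\ell$, see Section \ref{cycles}.

\medskip
{\bf Theorem A} {\it Let $p \neq \ell$ be primes and let $P$ be a non-abelian free pro-$p$ group. Then $c(x,y) \neq 0$ for all non-commuting $x,y \in P$, and $H_2(P,\F_\ell)$ has at least continuum many elements. In particular there is a central extension $1 \to \Z/\ell \to E \to P \to 1$ that does not split, and the group $E$ is not residually finite.}

\medskip
Since Theorem A is available for infinitely many $p$ at once, it also settles the comparison problem for a non-abelian free profinite group $\widehat F$. The group $H_n(\widehat F,\F_\ell)$ is uncountable for \emph{every} $n \geq 2$ and every prime $\ell$ (Corollary \ref{profinite}). The case $n=2$ follows from \cite{IM1}.

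One step of the proof resembles the idea with which Kochloukova \cite{Ko} proved Ellis's conjecture on commutator identities. A residual property of a discrete group can be extracted from the map that sends its integral homology to the continuous homology of a pro-$p$ group. In \cite{Ko} this map is used in degree three, to show that a central extension is residually $p$-finite. We use it in degree one, for the subgroups of finite index in an arbitrary finitely generated $\Gamma \leq P$. It shows that $\Gamma$ is residually finite rationally solvable (RFRS) and that no non-abelian subgroup of $\Gamma$ maps onto $\Z$ with finitely generated kernel. Neither conclusion refers to $p$. By means of Kielak's theorem on Novikov rings \cite{Ki} we convert them into derivations of $\Gamma$ with values in a division ring of characteristic $\ell$. The cup product of two such derivations detects $c(x,y)$.

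The argument needs only three properties of the finitely generated subgroups of $P$, and Theorem \ref{general} records it in that generality. We verify these properties for the free prounipotent group $\G(K)$ of finite rank $r \geq 2$ over a field $K$.

\medskip
{\bf Theorem B} {\it Let $K$ be a field of characteristic zero and let $\ell$ be any prime. Then $c(x,y) \neq 0$ for all non-commuting $x,y \in \G(K)$, and $H_2(\G(K),\F_\ell)$ has at least $|K|$ elements.}

\medskip
{\bf Corollary C} {\it There is a contractible real analytic Lie group $G$, modelled on a separable Hilbert space, such that $H_2(G^\delta,\F_\ell)$ is uncountable for every prime $\ell$. Thus Milnor's isomorphism conjecture is false for Banach--Lie groups.}

\medskip
Milnor stated his conjecture for groups of finite dimension, and we do not decide that case. Corollary C shows that it has no proof which uses only the exponential map, the Campbell--Hausdorff formula and the implicit function theorem.

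The rationalization of a nilpotent space has uniquely divisible reduced homology. This is not so for Bousfield's localization $L_{H\Q}$ of general spaces with respect to rational homology \cite{Bo75}.

\medskip
{\bf Corollary D} {\it For every prime $\ell$ the integral homology of $L_{H\Q}(S^1 \vee S^1)$ contains an element of order $\ell$.}

\medskip
Several ingredients have precedents. The closest one to the classes $c(x,y)$ is the torsion that Baumslag \cite[Thm.~37.3]{Bau} found in the abelianization of a free uniquely divisible group. The difficulty here is to show that such classes survive completion. The lower bound for the first $L^2$-Betti number in Lemma \ref{comparison} follows Bridson and Reid \cite{BR}. Novikov rings were used to find free kernels in groups of cohomological dimension two by Fisher \cite{Fi3}, following work of Kielak and Linton \cite{KL}. Our cocycle is an analogue in positive characteristic of the intersection forms over skew fields of Cochran, Orr and Teichner \cite{COT}. In Section \ref{sectionB} we use the series of Koberda and Suciu \cite{KS} and an argument in the spirit of Harvey's torsion-free derived series \cite{Ha}.

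\section{Preliminaries}

Homology without a superscript is always that of the underlying discrete group. Subgroups are not assumed to be closed, and ``finitely generated'' is meant in the abstract sense. Modules are left modules. A \emph{derivation} from a group $\Gamma$ to a $\Gamma$-module is a map $\delta$ with $\delta(gh)=\delta(g)+g\delta(h)$.

\subsection{The classes $c(x,y)$} \label{cycles}
Let $G$ be a group on which the map $g \mapsto g^\ell$ is injective. We use the bar complex of $G$ with coefficients in $\F_\ell$, so $\partial[g|h]=[g]+[h]-[gh]$. For $g=u^\ell$ put
$$\sigma(g)=\sum_{i=1}^{\ell-1}[u^i|u].$$
Then $\partial\sigma(g)=\ell[u]-[g]=-[g]$. So if $x$, $y$ and $xy$ are $\ell$-th powers in $G$, then
$$z(x,y)=[x|y]+\sigma(x)+\sigma(y)-\sigma(xy)$$
is a cycle. Its class is $c(x,y) \in H_2(G,\F_\ell)$. These classes are preserved by homomorphisms between such groups.

We say that $G$ has \emph{unique roots} if $g \mapsto g^n$ is injective for every $n \geq 1$. This holds for residually torsion-free nilpotent groups. If $G$ has unique roots and $x^a$ commutes with $y^b$ for some $a,b \geq 1$, then $x$ commutes with $y$. Indeed $(x^ayx^{-a})^b=y^b$ shows that $y$ commutes with $x^a$, and then $(yxy^{-1})^a=x^a$.

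\subsection{Free pro-$p$ groups}
The following facts can be found in \cite{RZ}. On a pro-$p$ group the map $g \mapsto g^\ell$ is bijective for $\ell \neq p$. Closed subgroups of free pro-$p$ groups are free pro-$p$. If $Q$ is free pro-$p$ of finite rank $r$ and $U$ is an open subgroup, then
\begin{equation} \label{schreier}
H_1^{cont}(U,\Z_p)=U/\overline{[U,U]} \simeq \Z_p^{\,1+(r-1)[Q:U]}.
\end{equation}
The Frattini series of $Q$ consists of open normal subgroups and has trivial intersection. By the Magnus embedding in $\Z_p\langle\langle X_1,\dots,X_r\rangle\rangle$, the group $Q$ is residually torsion-free nilpotent.

\subsection{RFRS groups and their division rings} \label{rings}
A \emph{residual chain} in $\Gamma$ is a descending sequence of normal subgroups of finite index with trivial intersection. The group $\Gamma$ is RFRS \cite{Ag} if it has a residual chain $\Gamma=\Gamma_0 \geq \Gamma_1 \geq \cdots$ such that $\Gamma_{i+1}$ contains the kernel of $\Gamma_i \to H_1(\Gamma_i,\Q)$ for every $i$.

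Let $\Gamma$ be a finitely generated RFRS group and let $k$ be a field. By Jaikin-Zapirain \cite[Cor.~1.3]{JZ}, the group algebra $k\Gamma$ embeds in a Hughes-free division ring $D$. By Hughes \cite{Hu}, the ring $D$ is unique up to isomorphism over $k\Gamma$. For $H \leq \Gamma$ let $D_H$ be the division subring generated by $kH$. We need only the following properties; for the first two see \cite[Section 2]{Fi1}.

\smallskip
(D1) If $H$ is normal of finite index in $\Gamma$, with transversal $T$, then $D=\bigoplus_{\tau \in T}D_H\tau$.

\smallskip
(D2) Let $\chi:H \to \Z$ be an epimorphism with kernel $N$, and let $\chi(t)=1$. Then the sum $\sum_{j \in \Z}D_Nt^j$ is direct. It is a skew Laurent polynomial ring, and $D_H$ is its Ore division ring of fractions.

\smallskip
(D3) The map $g \mapsto g^{-1}$ extends to a $k$-linear anti-automorphism $a \mapsto a^*$ of $D$. This follows from uniqueness, since $g \mapsto g^{-1}$ defines a Hughes-free embedding of $k\Gamma$ in $D^{op}$.

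\smallskip
In the notation of (D2), the Novikov ring $\widehat{kH}^{\chi}$ consists of the series $\sum_{j \geq j_0}a_jt^j$ with $j_0\in\Z$ and $a_j \in kN$.

\begin{theorem}[Kielak, Jaikin-Zapirain] \label{kielak}
Let $\Gamma$ be a non-trivial finitely generated RFRS group, $k$ a field and $M$ a finitely presented $k\Gamma$-module with $D \otimes_{k\Gamma}M=0$. Then there are a subgroup $H$ of finite index and an epimorphism $\chi:H \to \Z$ such that
$$\widehat{kH}^{\chi}\otimes_{kH}M=0=\widehat{kH}^{-\chi}\otimes_{kH}M.$$
\end{theorem}

For $k=\Q$ this is the degree zero case of \cite[Thm.~5.2]{Ki}, applied to a finite free presentation of $M$. The extension to all fields is due to Jaikin-Zapirain \cite{JZ}, see \cite[Thm.~2.15]{Fi2} and \cite{Fi1}.

\subsection{The first $L^2$-Betti number}
For a finitely generated group $\Gamma$, the number $b_1^{(2)}(\Gamma)$ is at most the number of generators of $\Gamma$. It is multiplied by the index on passing to a subgroup of finite index \cite{Lu2}. If $C$ is finitely generated, the subgroups $C \rtimes n\Z$ of a semidirect product $C \rtimes \Z$ need a bounded number of generators. Therefore
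\begin{equation} \label{torus}
b_1^{(2)}(C \rtimes \Z)=0.
\end{equation}
We use two further results.

\smallskip
(L1) If $\Gamma$ is finitely generated and $(\Gamma_i)$ is a residual chain in $\Gamma$, then by L\"uck and Osin \cite{LO}
$$b_1^{(2)}(\Gamma) \geq \limsup_i \frac{\dim_\Q H_1(\Gamma_i,\Q)}{[\Gamma:\Gamma_i]}.$$

\smallskip
(L2) Let $Q$ be a finitely generated torsion-free soluble group with a residual chain $(Q_i)$, and let $0 \neq a \in \Z Q$. Let $\rho_i$ be the $\Z$-rank of the left ideal of $\Z[Q/Q_i]$ generated by the image of $a$. Then $\rho_i/[Q:Q_i] \to 1$. This is L\"uck's approximation theorem \cite{Lu1} together with Linnell's theorem \cite{Li} that multiplication by $a$ is injective on $\ell^2(Q)$.

\section{Proof of Theorem A}

A cycle that bounds in $P$ already bounds in some finitely generated subgroup $\Gamma$. We have no control over the generators or the relations of this subgroup. All that we use about it is contained in the following lemma.

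\begin{lemma} \label{comparison}
Let $\Gamma$ be a finitely generated subgroup of a free pro-$p$ group. Then

\smallskip
a) $\Gamma$ has unique roots;

b) $\Gamma$ is RFRS;

c) every non-abelian finitely generated subgroup of $\Gamma$ has positive first $L^2$-Betti number.
\end{lemma}

\begin{proof}
The closure $Q$ of $\Gamma$ is a free pro-$p$ group of some finite rank $r$, and a) follows. Let $Q=Q_0 \geq Q_1 \geq \cdots$ be the Frattini series and put $\Gamma_i=\Gamma \cap Q_i$. Then $(\Gamma_i)$ is a residual chain, $\Gamma_i$ is dense in $Q_i$, and $[\Gamma:\Gamma_i]=[Q:Q_i]$. Consider the comparison map
$$\varphi_i:H_1(\Gamma_i,\Z) \to H_1^{cont}(Q_i,\Z_p).$$
By (\ref{schreier}) its target is torsion-free. Hence the kernel of $\Gamma_i \to H_1(\Gamma_i,\Q)$ lies in $\Gamma \cap \overline{[Q_i,Q_i]} \leq \Gamma_{i+1}$. This proves b).

The image of $\varphi_i$ is a finitely generated free abelian group. It is dense, so it spans the target over $\Z_p$. By (\ref{schreier}) we get
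$$\dim_\Q H_1(\Gamma_i,\Q) \geq 1+(r-1)[\Gamma:\Gamma_i].$$
If $\Gamma$ is non-abelian then $r \geq 2$, and (L1) gives $b_1^{(2)}(\Gamma) \geq 1$. The same reasoning applies to each finitely generated subgroup of $\Gamma$, which proves c).
\end{proof}

In the next two lemmas $\Gamma$ is any non-trivial finitely generated RFRS group, $k$ is any field, and $D$ is as in Section \ref{rings}. The first lemma is the usual truncation argument for Novikov rings.

\begin{lemma} \label{fg}
Let $M$ be a finitely generated $k\Gamma$-module with $D \otimes_{k\Gamma}M=0$. Then there are a normal subgroup $H$ of finite index and an epimorphism $\chi:H \to \Z$, with kernel $N$, such that $M$ is finitely generated over $kN$.
\end{lemma}

\begin{proof}
Finitely many relations of $M$ suffice to make $D \otimes_{k\Gamma} M$ vanish. So $M$ is a quotient of a module to which Theorem \ref{kielak} applies, and the conclusion of that theorem holds for $M$. Take $H$ and $\chi$ accordingly, and let $\chi(t)=1$.

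Write $M=(kH)^n/\mathcal R$, and let $M_0$ be the $kN$-submodule generated by the images of the basis vectors $e_1,\dots,e_n$. Each $e_i$ is a finite linear combination of elements of $\mathcal R$ with coefficients in $\widehat{kH}^{\chi}$. Truncating these coefficients in a sufficiently high degree, we obtain an element $e_i-f_i \in \mathcal R$ such that the coordinates of $f_i$ involve only positive powers of $t$. The same can be done for $-\chi$. Hence for some $m$
$$M_0 \subseteq \sum_{j=1}^m t^jM_0 \qquad \hbox{and} \qquad M_0 \subseteq \sum_{j=1}^m t^{-j}M_0.$$
By induction on $|i|$, every $t^iM_0$ lies in $\sum_{|j| \leq m}t^jM_0$. This sum is therefore $M$, and it is finitely generated over $kN$.

Finally replace $H$ by its normal core and rescale $\chi$. This replaces $N$ by a subgroup of finite index, over which $M$ is still finitely generated.
\end{proof}

Let $I$ be the augmentation ideal of $k\Gamma$ and put
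$$V=D \otimes_{k\Gamma}I, \qquad d(g)=1 \otimes (g-1) \in V.$$
Then $d:\Gamma \to V$ is a derivation, and its values on a finite generating set span the left $D$-vector space $V$.

\begin{lemma} \label{inner}
Let $\Sigma$ be a non-trivial subgroup of $\Gamma$. Suppose there is $w \in V$ with $d(g)=(g-1)w$ for all $g \in \Sigma$. Then some subgroup of finite index in $\Sigma$ is contained in a subgroup of $\Gamma$ of the form $C \rtimes \Z$ with $C$ finitely generated.
\end{lemma}

\begin{proof}
\emph{Step 1: a graph.} Fix $1 \neq x \in \Sigma$. Choose $g_1,\dots,g_q \in \Gamma$ such that $d(g_1),\dots,d(g_q)$ is a basis of $V$. Put $J=\sum_i k\Gamma(g_i-1)$ and
$$M=I/J \ \oplus\ k[\Gamma/\langle x\rangle].$$
We have $D \otimes_{k\Gamma} I/J=0$ by the choice of the $g_i$, and $D \otimes_{k\Gamma} k[\Gamma/\langle x\rangle]=D/D(x-1)=0$. Let $H$, $\chi$ and $N$ be given by Lemma \ref{fg} for $M$. Both summands of $M$ are finitely generated over $kN$.

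For the second summand this says that $N\backslash\Gamma/\langle x\rangle$ is finite. Hence there is
$$x_0 \in H \cap \langle x\rangle \quad \hbox{with} \quad \chi(x_0) \neq 0,$$
since otherwise elements of $H$ with different values of $\chi$ would lie in different double cosets. The ideal $I$ is spanned by differences of group elements, so the first summand gives finitely many $a_j,b_j \in \Gamma$ with
\begin{equation} \label{generate}
I=J+\sum_j kN(b_j-a_j).
\end{equation}

Let $Y$ be the oriented graph with vertex set $\Gamma$ and two kinds of edges. For $g \in \Gamma$ and $1 \leq i \leq q$ there is an edge $e(g,i)$ from $g$ to $gg_i$. For $n \in N$ and each $j$ there is an edge $f(n,j)$ from $na_j$ to $nb_j$. The group $N$ acts freely on $Y$ by left multiplication. By (\ref{generate}) the boundary map $\partial:C_1(Y,k) \to I$ is onto, so $Y$ is connected.

\smallskip
\emph{Step 2: heights.} Fix a transversal $T$ of $H$ in $\Gamma$. For $h \in H$ and $\tau \in T$, the \emph{height} of the edge $e(h\tau,i)$ is $\chi(h)$.

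For a non-zero Laurent polynomial $a \in \bigoplus_j D_Nt^j$, let $\ord a$ and $\deg a$ be the lowest and the highest exponent of $t$ in $a$. By (D2), the functions $\ord$ and $-\deg$ extend to valuations of $D_H$. Put
$$B_m=\{0\} \cup \{a \in D_H\setminus\{0\} \ : \ \ord a \geq -m, \ \deg a \leq m\}.$$
The $B_m$ are left $D_N$-subspaces with union $D_H$, and $B_m \cap kH$ is spanned by the $h \in H$ with $|\chi(h)| \leq m$. By (D1) the elements $\tau d(g_i)$ form a basis of $V$ over $D_H$. Hence $V$ is the ascending union of the $kN$-submodules
$$V_m=\bigoplus_{\tau,i}B_m\,\tau d(g_i).$$
Fix $m$ such that $V_m$ contains $w$ and all the elements $1 \otimes (b_j-a_j)$. Let $Y_m$ be the subgraph of $Y$ consisting of all vertices, all edges $f(n,j)$, and the edges $e(g,i)$ with height in $[-m,m]$. It is $N$-invariant and has finitely many $N$-orbits of edges. We claim that for $\gamma \in C_1(Y,k)$
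\begin{equation} \label{support}
1 \otimes \partial\gamma \in V_m \quad \Longrightarrow \quad \gamma \hbox{ is supported on } Y_m.
\end{equation}
Indeed $1 \otimes \partial f(n,j) \in V_m$, so we may assume that $\gamma=\sum\lambda_{h,\tau,i}\,e(h\tau,i)$ with $\lambda_{h,\tau,i}\in k$. Then
$$1 \otimes \partial\gamma=\sum_{\tau,i}\Big(\sum_h\lambda_{h,\tau,i}\,h\Big)\tau d(g_i).$$
If this lies in $V_m$, then each inner sum lies in $B_m \cap kH$. This proves (\ref{support}).

\smallskip
\emph{Step 3: a free factor.} A circuit in $Y$ defines a cycle with coefficient $\pm1$ on each of its edges. By (\ref{support}) it lies in $Y_m$. So collapsing each component of $Y_m$ to a point turns $Y$ into a tree. The group $N$ acts on this tree without inversions and with trivial edge stabilizers. By Bass--Serre theory \cite{Se}, the stabilizer $A$ of the component $Z$ of $Y_m$ that contains the vertex $1$ is a free factor of $N$.

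Two edges of $Z$ in the same $N$-orbit lie in the same $A$-orbit. Thus $A$ acts freely on the connected graph $Z$ with finite quotient, and $A$ is finitely generated.

Let $L=\Sigma \cap N$ and $g \in L$. An embedded path $\gamma$ from $1$ to $g$ in $Y$ satisfies
$$1 \otimes \partial\gamma=d(g)=(g-1)w \in V_m.$$
By (\ref{support}) the vertex $g$ lies in $Z$, so $gZ=Z$. Hence $L \leq A$.

\smallskip
\emph{Step 4: an invariant free factor.} Among the finitely generated free factors of $N$ that contain $L$, choose $C$ with the least number of generators. The element $x_0$ normalizes $N$ and $L$, so $C'=x_0Cx_0^{-1}$ is another such choice. By the Kurosh subgroup theorem, $C \cap C'$ is a free factor of $C$ and of $C'$. It is therefore a finitely generated free factor of $N$, and it contains $L$. By Grushko's theorem and minimality, $C=C \cap C'=C'$.

Since $\chi(x_0) \neq 0$, we get $\langle C,x_0\rangle=C \rtimes \Z$. This group contains $L\langle x_0\rangle$, which has finite index in $\Sigma$ because $(\Sigma \cap H)/L$ embeds in $\Z$.
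\end{proof}

The next proposition is where the characteristic changes. Its hypotheses do not involve the field $k$.

\begin{prop} \label{derivation}
Let $\Gamma$ be a finitely generated group with properties a), b), c) of Lemma \ref{comparison}, and let $k$ be any field. For non-commuting $x,y \in \Gamma$ there is a derivation $\delta:\Gamma \to D$ with $\delta(x)=0$ and $\delta(y)=y-1$.
\end{prop}

\begin{proof}
The composite of $d$ with a $D$-linear map $V \to D$ is a derivation. So it is enough to prove that $d(x)$ and $d(y)$ are linearly independent over $D$.

Let $\varepsilon:V \to D$ be the linear map induced by $I \subseteq D$, so that $\varepsilon(d(g))=g-1$. Put $w=(x-1)^{-1}d(x)$. Then $\varepsilon(w)=1$, and in particular $w \neq 0$. If $d(x)$ and $d(y)$ are dependent, then $d(y)=\lambda w$ for some $\lambda \in D$, and applying $\varepsilon$ gives $\lambda=y-1$. The derivations $d$ and $g \mapsto (g-1)w$ then agree on $x$ and $y$, hence on $\Sigma=\langle x,y\rangle$.

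By Lemma \ref{inner}, positive powers of $x$ and $y$ lie in a subgroup $C \rtimes \Z$ with $C$ finitely generated. By (\ref{torus}) and c) this subgroup is abelian. By a) the elements $x$ and $y$ commute, a contradiction.
\end{proof}

From now on $k=\F_\ell$. A $2$-cocycle with values in the additive group of $D$, with trivial action, induces a linear map $H_2(\Gamma,\F_\ell) \to D$.

\begin{lemma} \label{cocycle}
Let $\Gamma$, $x$ and $y$ be as in Proposition \ref{derivation}. There is a linear map $\omega:H_2(\Gamma,\F_\ell) \to D$ with the following property. Suppose that $y_1 \in \Gamma$ commutes with $y$ but not with $x$, and that $x$, $y_1$, $xy_1$ are $\ell$-th powers in $\Gamma$. Then $\omega(c(x,y_1)) \neq 0$ and
\begin{equation} \label{value}
\omega(c(x,y_1))^{-1}=(1-x^{-1})^{-1}+(y_1-1)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta$ be the derivation of Proposition \ref{derivation}. Using (D3), put $\delta'(g)=\delta(g^{-1})^*$. Then $\delta'(gh)=\delta'(g)h+\delta'(h)$. Define
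$$\omega[g|h]=\delta'(g)\delta(h).$$
This is a cocycle, because $\omega[g|h]+\omega[gh|f]$ and $\omega[h|f]+\omega[g|hf]$ are both equal to
$$\delta'(g)\delta(h)+\delta'(g)h\delta(f)+\delta'(h)\delta(f).$$

Let $1 \neq g=u^\ell$. Put $a=(u-1)^{-1}\delta(u)$ and $a'=\delta'(u)(u-1)^{-1}$. Then $\delta(u^i)=(u^i-1)a$ and $\delta'(u^i)=a'(u^i-1)$ for all $i$. Since $\ell=0$ in $D$, we have
$$\sum_{i=1}^{\ell-1}(u^i-1)(u-1)=(g-1)-\ell(u-1)=g-1,$$
and therefore
\begin{equation} \label{root}
\omega(\sigma(g))=a'(g-1)a=\delta'(g)(g-1)^{-1}\delta(g).
\end{equation}

If $h$ commutes with $y$, then $\delta(yh)=\delta(hy)$ gives $(y-1)\delta(h)=(h-1)(y-1)$, so $\delta(h)=h-1$. Applying this to $h=y_1^{\pm1}$, and using $\delta(x^{\pm1})=0$, we find
$$\delta(x)=\delta'(x)=0, \qquad \delta(y_1)=\delta'(y_1)=\delta'(xy_1)=\alpha, \qquad \delta(xy_1)=x\alpha,$$
where $\alpha=y_1-1$. Put $\beta=1-x^{-1}$, so that $xy_1-1=x(\alpha+\beta)$. The elements $\alpha$, $\beta$ and $\alpha+\beta$ are non-zero, since $x$ and $y_1$ do not commute. By (\ref{root})
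$$\omega(z(x,y_1))=0+0+\alpha-\alpha(\alpha+\beta)^{-1}\alpha=\alpha(\alpha+\beta)^{-1}\beta.$$
This element is non-zero, and its inverse is $\beta^{-1}+\alpha^{-1}$.
\end{proof}

\begin{theorem}[= Theorem A] \label{thmA}
Let $p \neq \ell$ be primes and let $P$ be a non-abelian free pro-$p$ group. For non-commuting $x,y \in P$, the classes $c(x,y^\lambda) \in H_2(P,\F_\ell)$ with $\lambda \in \Z_p^\times$ are non-zero and pairwise distinct. There is a non-split central extension of $P$ by $\Z/\ell$, and no such extension is residually finite.
\end{theorem}

\begin{proof}
The elements $y^\lambda$ are pairwise distinct and commute with $y$. None of them commutes with $x$, since each generates the same closed subgroup as $y$.

Suppose that $c(x,y^\lambda)=0$, or that $c(x,y^\lambda)=c(x,y^\mu)$ with $\lambda \neq \mu$. Homology commutes with directed unions. So the same equality holds in $H_2(\Gamma,\F_\ell)$ for some finitely generated $\Gamma \leq P$ that contains $x$, $y$ and the $\ell$-th roots involved. By Lemma \ref{comparison} we can apply Lemma \ref{cocycle} to $\Gamma$. It excludes the first equality. In the second case (\ref{value}) gives $y^\lambda=y^\mu$, a contradiction.

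It follows that $H^2(P,\F_\ell)=\mathrm{Hom}(H_2(P,\F_\ell),\F_\ell)$ is non-zero. Let $E$ be the central extension defined by a non-zero class. If $E$ were residually finite, some normal subgroup of finite index would meet $\Z/\ell$ trivially. The class would then restrict to zero on a normal subgroup $U$ of finite index in $P$. Every element of $P/U$ is an $\ell$-th power, so $[P:U]$ is prime to $\ell$. Hence restriction to $U$ is injective, a contradiction.
\end{proof}

\section{Two corollaries of Theorem A}

The continuous homology of a free profinite group vanishes above degree one. Its discrete homology does not vanish in any degree.

\begin{cor} \label{profinite}
Let $\widehat F$ be a non-abelian free profinite group. Then $H_n(\widehat F,\F_\ell)$ is uncountable for every $n \geq 2$ and every prime $\ell$.
\end{cor}

\begin{proof}
Write $n=2m$ or $n=2m+1$, with $m \geq 1$. Choose distinct primes $p_1,\dots,p_m$ different from $\ell$, and let $P_i$ be the free pro-$p_i$ group of rank two. The group
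$$S=P_1 \times \cdots \times P_m \times \Z_\ell$$
is topologically generated by two elements, so it is a continuous quotient of $\widehat F$. Its Sylow subgroups are free, so it is projective \cite[Ch.~7]{RZ}. Thus $S$ is a retract of $\widehat F$, and $H_n(S,\F_\ell)$ embeds in $H_n(\widehat F,\F_\ell)$. By the K\"unneth formula, $H_n(S,\F_\ell)$ contains
$$H_2(P_1,\F_\ell) \otimes \cdots \otimes H_2(P_m,\F_\ell) \otimes H_{n-2m}(\Z_\ell,\F_\ell).$$
The last factor is $\F_\ell$, and the others are uncountable by Theorem A.
\end{proof}

In a finite $p$-group the cycle $z(x,y)$ is a boundary, and it has at most $3\ell-2$ terms. There is no uniform way to fill it.

\begin{cor}
Let $p \neq \ell$. For every $n$ there are a finite $p$-group and elements $x,y$ in it such that $z(x,y)$ is not the boundary of a $3$-chain with at most $n$ terms.
\end{cor}

\begin{proof}
Suppose this fails for some $n$, and let $P$ be the free pro-$p$ group with basis $x,y$. Each point of the compact space $(\F_\ell \times P^3)^n$ describes a $3$-chain $b$ of $P$. For an open normal subgroup $U$, let $W_U$ be the set of points for which $\partial b-z(x,y)$ maps to zero in the bar complex of $P/U$. The sets $W_U$ are closed and non-empty, and $W_{U \cap U'} \subseteq W_U \cap W_{U'}$. So they have a common point. A chain of $P$ that vanishes in every $P/U$ is zero. Hence $z(x,y)$ is a boundary in $P$, contrary to Theorem A.
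\end{proof}

\section{Proof of Theorem B} \label{sectionB}

In Theorem \ref{thmA}, the non-vanishing of the classes depended on $P$ only through the existence of $\ell$-th roots and through Lemma \ref{comparison}. So the same proof gives the following.

\begin{theorem} \label{general}
Let $G$ be a group in which every element is an $\ell$-th power. Suppose that

\smallskip
a) $G$ has unique roots;

b) every finitely generated subgroup of $G$ is RFRS;

c) every non-abelian finitely generated subgroup of $G$ has positive first $L^2$-Betti number.

\smallskip
\noindent Let $x \in G$, and let $\mathcal Y$ be a set of pairwise commuting elements, none of which commutes with $x$. Then the classes $c(x,y) \in H_2(G,\F_\ell)$ with $y \in \mathcal Y$ are non-zero and pairwise distinct.
\end{theorem}

\begin{proof}
An equality $c(x,y)=0$ or $c(x,y)=c(x,y_1)$ holds in a finitely generated subgroup that contains the roots involved. Lemma \ref{cocycle} excludes the first equality, and shows that the second forces $y=y_1$.
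\end{proof}

Let $K$ be a field of characteristic zero, let $r \geq 2$, and let $\A=K\langle\langle X_1,\dots,X_r\rangle\rangle$. Let $\mathfrak L \subseteq \A$ be the free Lie algebra on $X_1,\dots,X_r$, and let a hat denote completion with respect to the degree. The \emph{free prounipotent group} of rank $r$ is
$$\G=\G(K)=\exp\widehat{\mathfrak L} \leq \A^\times.$$
Since $\exp(\xi)^n=\exp(n\xi)$, every element of $\G$ has a unique $n$-th root for each $n \geq 1$.

The group $\G$ has no proper subgroups of finite index. In place of the open subgroups of Lemma \ref{comparison} we use the closed derived series $\G_s=\exp\widehat{\mathfrak L}_s$, where $\mathfrak L_0=\mathfrak L$ and $\mathfrak L_{s+1}=[\mathfrak L_s,\mathfrak L_s]$. The $\G_s$ are normal in $\G$ and have trivial intersection. The quotient $\G_s/\G_{s+1}$, which is the continuous first homology of $\G_s$, is a $K$-vector space.

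\begin{lemma} \label{magnus}
Let $\Gamma \leq \G$ be finitely generated and put $Q_s=\Gamma/(\Gamma \cap \G_s)$. For every $s$ there are $n \geq 0$ and a derivation $\delta_s:\Gamma \to (\Z Q_s)^n$ whose restriction to $\Gamma \cap \G_s$ is a homomorphism with kernel $\Gamma \cap \G_{s+1}$.
\end{lemma}

\begin{proof}
Let $\A_s$ be the completion of the graded enveloping algebra $U(\mathfrak L/\mathfrak L_s)$. It is a quotient of $\A$. By the Poincar\'e--Birkhoff--Witt theorem, $\A_s$ is a domain and the kernel of $\G \to \A_s^\times$ is $\G_s$. The image of $\G$ consists of group-like elements, and distinct group-like elements are linearly independent. So $\Z Q_s$ is a subring of $\A_s$.

An element $a \in \A$ without constant term can be written uniquely as $\sum_i a_iX_i$. Let $\nabla(a) \in \A_s^r$ be the image of $(a_1,\dots,a_r)$. The map $g \mapsto \nabla(g-1)$ is a derivation of $\G$. For $\xi \in \widehat{\mathfrak L}_s$ and $j \geq 2$ we have $\nabla(\xi^j)=0$, since $\xi$ vanishes in $\A_s$. Hence $\nabla(\exp\xi-1)=\nabla(\xi)$.

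The exact sequence $0 \to U(\mathfrak L)^r \to U(\mathfrak L) \to K \to 0$ is a free resolution over $U(\mathfrak L_s)$. Computing $H_1(\mathfrak L_s,K)$ with it, we see that $\nabla$ embeds $\mathfrak L_s/\mathfrak L_{s+1}$ in $U(\mathfrak L/\mathfrak L_s)^r$. This is the Magnus embedding for Lie algebras. As $\nabla$ is homogeneous, its kernel on $\widehat{\mathfrak L}_s$ is $\widehat{\mathfrak L}_{s+1}$. So the restriction of our derivation to $\G_s$ is a homomorphism with kernel $\G_{s+1}$.

Let $W$ be the $\Z Q_s$-submodule of $\A_s^r$ generated by the elements $\nabla(g-1)$ with $g \in \Gamma$. It is finitely generated, and it is torsion-free because $\A_s$ is a domain. The group $Q_s$ has a finite normal series with torsion-free abelian factors, so $\Z Q_s$ is a left and right Ore domain, see \cite[Section 2]{COT}. Let $\mathcal K$ be its division ring of fractions. Then $W$ embeds in $\mathcal K \otimes_{\Z Q_s} W \simeq \mathcal K^n$. Multiplying on the right by a common denominator for the coordinates of the generators, we embed $W$ in $(\Z Q_s)^n$. This gives $\delta_s$.
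\end{proof}

\begin{prop} \label{unipotent}
The group $\G(K)$ satisfies the hypotheses of Theorem \ref{general} for every prime $\ell$.
\end{prop}

\begin{proof}
Only b) and c) remain to be checked. Fix a prime $p$. For a finitely generated group $Q$ put $Q(0)=Q$, and let $Q(i+1)$ be the set of $g \in Q(i)$ such that $\psi(g) \in p\Z$ for every homomorphism $\psi:Q(i) \to \Z$. These are characteristic subgroups of finite index, and every homomorphism $Q \to Q'$ maps $Q(i)$ into $Q'(i)$. If $\bigcap_i Q(i)=1$, then $Q$ is RFRS. A homomorphism $Q(i) \to \Z$ maps $Q(i+j)$ into $p^j\Z$, so it vanishes on $\bigcap_j Q(j)$.

Let $\Gamma$, $Q_s$ and $\delta_s$ be as in Lemma \ref{magnus}. Note that $\delta_s$ factors through $Q_{s+1}$. Let $\Gamma_{s,i}$ be the preimage of $Q_s(i)$ in $\Gamma$. Since $\Gamma_{s,i}$ acts trivially on $\Z[Q_s/Q_s(i)]$, the derivation $\delta_s$ induces a homomorphism
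$$\psi_{s,i}:\Gamma_{s,i} \to \Z[Q_s/Q_s(i)]^n.$$

b) We show by induction on $s$ that $\bigcap_i Q_s(i)=1$. The group $Q_0$ is trivial. Assume the claim for $s$, and suppose that $1 \neq g \in \bigcap_i Q_{s+1}(i)$. Then $g$ maps trivially to $Q_s$, so $\delta_s(g) \neq 0$. For large $i$, the finitely many elements of $Q_s$ that occur in $\delta_s(g)$ remain distinct modulo $Q_s(i)$. Then $\psi_{s,i}$ induces a homomorphism from $Q_{s+1}(i)$ to a free abelian group that does not vanish on $g$. This contradiction proves the claim. It follows that $\bigcap_i\Gamma(i) \leq \bigcap_s\G_s=1$, so $\Gamma$ is RFRS.

c) Suppose that $\Gamma$ is non-abelian. We first show that $\Gamma \cap \G_s \neq 1$ for all $s$. Commuting elements of a free Lie algebra over a field are linearly dependent. Comparing terms of lowest degree, we see that the centralizer in $\widehat{\mathfrak L}$ of an element $\xi \neq 0$ is $K\xi$. If there were a last $s$ with $\Gamma \cap \G_s \neq 1$, this would be an abelian normal subgroup of $\Gamma$ containing some $\exp\xi \neq 1$. For $g \in \Gamma$, the element $g\xi g^{-1}$ would commute with $\xi$ and have the same term of lowest degree, so it would equal $\xi$. Then $\Gamma \leq \exp(K\xi)$ would be abelian.

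Hence for infinitely many $s$ there is $g \in \Gamma \cap \G_s$ outside $\G_{s+1}$. Let $a$ be a non-zero coordinate of $\delta_s(g)$. We have $\delta_s(hgh^{-1})=h\delta_s(g)$ for all $h \in \Gamma$. So the image of the corresponding coordinate of $\psi_{s,i}$ contains the left ideal generated by the image of $a$. By the proof of b), the $Q_s(i)$ form a residual chain in $Q_s$. Thus (L2) gives, for all large $i$,
\begin{equation} \label{growth}
\dim_\Q H_1(\Gamma_{s,i},\Q) \geq \tfrac12[\Gamma:\Gamma_{s,i}].
\end{equation}
Choose pairs $(s_j,i_j)$ satisfying (\ref{growth}), with both coordinates strictly increasing. We have $\Gamma_{s',i'} \leq \Gamma_{s,i}$ whenever $s' \geq s$ and $i' \geq i$, and $\bigcap_{s,i}\Gamma_{s,i}=1$. So the groups $\Gamma_{s_j,i_j}$ form a residual chain in $\Gamma$. By (L1), $b_1^{(2)}(\Gamma) \geq 1/2$.
\end{proof}

\begin{theorem}[= Theorem B] \label{thmB}
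Let $K$ be a field of characteristic zero and let $\ell$ be a prime. For non-commuting $x,y \in \G(K)$, the classes $c(x,y^\lambda) \in H_2(\G(K),\F_\ell)$ with $\lambda \in K^\times$ are non-zero and pairwise distinct.
\end{theorem}

\begin{proof}
The elements $y^\lambda=\exp(\lambda\log y)$ are distinct and commute with each other. None of them commutes with $x$, since $\log y$ does not. Apply Theorem \ref{general} and Proposition \ref{unipotent}.
\end{proof}

{\bf Proof of Corollary C} Take $K=\R$ and $r=2$. Write $a \in \A$ as the sum of its homogeneous components $a_n$, and let $|a_n|$ be the Euclidean norm with respect to the basis of monomials. Then $|a_ib_j|=|a_i||b_j|$. Let $\mathcal H$ be the separable Hilbert space of those $a \in \A$ for which
$$\|a\|^2=\sum_n(n+1)^2|a_n|^2<\infty.$$
By the Cauchy--Schwarz inequality, $\sum_n|a_n| \leq 2\|a\|$. Since $i+j+1 \leq (i+1)+(j+1)$, Young's inequality for convolutions gives
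$$\|ab\| \leq \|a\|\sum_n|b_n|+\|b\|\sum_n|a_n| \leq 4\|a\|\|b\|.$$
Thus $\mathcal H$ is a Banach algebra under an equivalent norm.

Put $G=\G(\R) \cap \mathcal H$ and $\mathfrak g=\widehat{\mathfrak L} \cap \mathcal H$. Inversion in $\G(\R)$ is the restriction of the anti-automorphism $X_i \mapsto -X_i$ of $\A$, which preserves the norm. So $G$ is a subgroup of $\mathcal H^\times$. Also $\mathfrak g$ is a closed Lie subalgebra of $\mathcal H$. The maps $\exp$ and $\log$ are mutually inverse analytic maps between neighbourhoods of $0$ and of $1$ in $\mathcal H$, and they match the points of $\mathfrak g$ with those of $G$. Hence $G$ is an analytic Lie subgroup of $\mathcal H^\times$, modelled on the Hilbert space $\mathfrak g$. The maps $\sum a_n \mapsto \sum t^na_n$, for $0 \leq t \leq 1$, contract $G$ to a point. So $BG$ has the homology of a point.

For small $\epsilon>0$ put $x=\exp(\epsilon X_1)$ and $y_\lambda=\exp(\lambda X_2)$, where $0<\lambda \leq \epsilon$. The logarithms of $x$, $y_\lambda$ and $xy_\lambda$ lie in $\mathfrak g$, so these elements are $\ell$-th powers in $G$ for every $\ell$. The classes $c(x,y_\lambda) \in H_2(G^\delta,\F_\ell)$ are pairwise distinct, because by Theorem \ref{thmB} their images in $H_2(\G(\R),\F_\ell)$ are. \qed

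\medskip
{\bf Proof of Corollary D} Let $X=L_{H\Q}(S^1 \vee S^1)$. We use the following standard facts, collected in \cite{Iv}. The group $\pi=\pi_1(X)$ is uniquely divisible, and $H_2(X,\Q)=0$. There is a homomorphism $\pi \to \G(\Q)$, with $r=2$, that sends the classes $x,y$ of the two circles to $\exp X_1$ and $\exp X_2$.

By Theorem B the class $c(x,y) \in H_2(\pi,\F_\ell)$ is non-zero. As $H_2(X,\F_\ell)$ maps onto $H_2(\pi,\F_\ell)$, we get $H_2(X,\F_\ell) \neq 0$. By the universal coefficient theorem, either $H_1(X,\Z)$ has an element of order $\ell$, or $H_2(X,\Z)$ is not $\ell$-divisible. In the second case the torsion group $H_2(X,\Z)$ has an element of order $\ell$. \qed

\begin{thebibliography}{99}

\bibitem{Ag} I. Agol, Criteria for virtual fibering, J. Topol. 1 (2008), 269--284.

\bibitem{Bau} G. Baumslag, Some aspects of groups with unique roots, Acta Math. 104 (1960), 217--303.

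\bibitem{Bo75} A. K. Bousfield, The localization of spaces with respect to homology, Topology 14 (1975), 133--150.

\bibitem{Bo77} A. K. Bousfield, Homological localization towers for groups and $\Pi$-modules, Mem. Amer. Math. Soc. 10 (1977), no. 186.

\bibitem{Bo92} A. K. Bousfield, On the $p$-adic completions of nonnilpotent spaces, Trans. Amer. Math. Soc. 331 (1992), 335--359.

\bibitem{BR} M. R. Bridson, A. W. Reid, Nilpotent completions of groups, Grothendieck pairs, and four problems of Baumslag, Int. Math. Res. Not. (2015), 2111--2140.

\bibitem{COT} T. D. Cochran, K. E. Orr, P. Teichner, Knot concordance, Whitney towers and $L^2$-signatures, Ann. of Math. 157 (2003), 433--519.

\bibitem{FKRS} G. A. Fern\'andez-Alcober, I. V. Kazachkov, V. N. Remeslennikov, P. Symonds, Comparison of the discrete and continuous cohomology groups of a pro-$p$ group, St. Petersburg Math. J. 19 (2008), 961--973.

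\bibitem{Fi1} S. P. Fisher, Improved algebraic fibrings, Compos. Math. 160 (2024), 2203--2227.

\bibitem{Fi2} S. P. Fisher, Algebraic fibrings of a hyperbolic $7$-manifold, arXiv:2203.01125.

\bibitem{Fi3} S. P. Fisher, On the cohomological dimension of kernels of maps to $\Z$, arXiv:2403.18758.

\bibitem{Ha} S. L. Harvey, Homology cobordism invariants and the Cochran--Orr--Teichner filtration of the link concordance group, Geom. Topol. 12 (2008), 387--430.

\bibitem{Hu} I. Hughes, Division rings of fractions for group rings, Comm. Pure Appl. Math. 23 (1970), 181--188.

\bibitem{Iv} S. O. Ivanov, An overview of rationalization theories of non-simply connected spaces and non-nilpotent groups, arXiv:2111.10694.

\bibitem{IM1} S. O. Ivanov, R. Mikhailov, On discrete homology of a free pro-$p$-group, Compos. Math. 154 (2018), 2195--2204.

\bibitem{IM2} S. O. Ivanov, R. Mikhailov, A finite $\Q$-bad space, Geom. Topol. 23 (2019), 1237--1249.

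\bibitem{JZ} A. Jaikin-Zapirain, The universality of Hughes-free division rings, Selecta Math. (N.S.) 27 (2021), Paper No. 74.

\bibitem{Ki} D. Kielak, Residually finite rationally solvable groups and virtual fibring, J. Amer. Math. Soc. 33 (2020), 451--486.

\bibitem{KL} D. Kielak, M. Linton, Virtually free-by-cyclic groups, Geom. Funct. Anal. 34 (2024), 1580--1608.

\bibitem{Kn} K. P. Knudson, Homology of Linear Groups, Progress in Mathematics 193, Birkh\"auser, 2001.

\bibitem{KS} T. Koberda, A. I. Suciu, Residually finite rationally $p$ groups, Commun. Contemp. Math. 22 (2020), 1950016.

\bibitem{Ko} D. H. Kochloukova, The free multiplicative Lie algebra $L(P)$ for a finitely generated parafree group $P$, arXiv:2609.19595.

\bibitem{Li} P. A. Linnell, Zero divisors and group von Neumann algebras, Pacific J. Math. 149 (1991), 349--363.

\bibitem{Lu1} W. L\"uck, Approximating $L^2$-invariants by their finite-dimensional analogues, Geom. Funct. Anal. 4 (1994), 455--481.

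\bibitem{Lu2} W. L\"uck, $L^2$-Invariants: Theory and Applications to Geometry and $K$-Theory, Springer, 2002.

\bibitem{LO} W. L\"uck, D. Osin, Approximating the first $L^2$-Betti number of residually finite groups, J. Topol. Anal. 3 (2011), 153--160.

\bibitem{Mi} J. Milnor, On the homology of Lie groups made discrete, Comment. Math. Helv. 58 (1983), 72--85.

\bibitem{RZ} L. Ribes, P. Zalesskii, Profinite Groups, second edition, Springer, 2010.

\bibitem{Ro} J. Rosenberg, Comparison between algebraic and topological $K$-theory for Banach algebras and $C^*$-algebras, in: Handbook of $K$-Theory, Springer, 2005, 843--874.

\bibitem{Se} J.-P. Serre, Trees, Springer, 1980.

\bibitem{Su} A. A. Suslin, On the $K$-theory of local fields, J. Pure Appl. Algebra 34 (1984), 301--318.

\end{thebibliography}

\end{document}
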